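\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\Zbar}{\overline{Z}}
\newcommand{\phibar}{\overline{\phi}}
\renewcommand{\setminus}{\smallsetminus}
\numberwithin{equation}{section}

\begin{document}

\title[Finite generation via symmetric functions]{Finite generation of relative log canonical algebras of slc pairs via symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

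\begin{abstract}
We give a short proof of Landi's criterion for the relative log canonical algebra of a semi-dlt pair to be finitely generated and to define a stable model. We impose the conditions for descent from the normalization one log canonical center at a time, and show with an explicit monic polynomial that each step is an integral extension. The proof uses no minimal model program, no abundance theorem for non-normal pairs, and no existence theorem for quotients. It applies to all semi-log-canonical pairs, and the hypothesis on the strata of the conductor is not needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(X,\Delta_X)$ be a \emph{semi-log-canonical (slc) pair}, proper over a scheme $T$. Its \emph{log canonical algebra} $R_X:=R(X/T,K_X+\Delta_X)$ sits inside the log canonical algebra $R_{\Xbar}$ of the normalization pair $(\Xbar,D_{\Xbar}+\Delta_{\Xbar})$, where it is cut out by matching conditions over the \emph{conductor} $D_X$. These conditions can destroy finite generation, as Koll\'ar showed for normal crossing surfaces~\cite{Kol11}. Knowing when they do not is important both for constructing limits in the moduli space of stable pairs~\cite{HX13,Kol23} and for constructing flips of non-normal pairs~\cite{AK}.

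Landi~\cite[Theorem 1.1]{Lan26a} recently gave a criterion suited to both purposes. It is phrased in terms of \emph{good stable models} (Definition~\ref{def:stable}), which play the role of log canonical models for slc pairs. The aim of this paper is to give a simpler proof of his criterion, in the following form.

\begin{theorem}\label{thm:main}
Let $T$ be a scheme that is separated and essentially of finite type over $\CC$, let $(X,\Delta_X)$ be an slc pair proper over $T$, and let $(X^0,\Delta_{X^0})$ be its restriction over a dense open subscheme $T^0\subset T$. Suppose that:
\begin{enumerate}
\item\label{hyp:centers} every log center of $(X,\Delta_X)$ contained in $D_X$ meets $X^0$;
\item\label{hyp:open} $(X^0,\Delta_{X^0})$ has a good stable model over $T^0$;
\item\label{hyp:normal} $(\Xbar,D_{\Xbar}+\Delta_{\Xbar})$ has a log canonical model over $T$.
\end{enumerate}
Then $R_X$ is a finitely generated $\cO_T$-algebra, $R_{\Xbar}$ is a finite $R_X$-module, and $\Proj R_X$ is the good stable model of $(X,\Delta_X)$ over $T$.
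\end{theorem}

Landi's theorem is the case where, in addition, the pair is semi-dlt, $T$ is semi-normal, $X\rightarrow T$ is projective, and no stratum of $D_{X^0}$ lies in the exceptional locus of the model in~\eqref{hyp:open}.

\subsection{An application}

If $X^0\rightarrow T^0$ is finite, then the identity of $X^0$ is a good stable model over $T^0$. Theorem~\ref{thm:main} therefore contains the following statement.

\begin{corollary}
Let $(X,\Delta_X)$ be an slc pair and $X\rightarrow T$ a proper morphism that is finite over a dense open $T^0\subset T$. If conditions \eqref{hyp:centers} and \eqref{hyp:normal} of Theorem~\ref{thm:main} hold, then $(X,\Delta_X)$ has a good stable model over $T$.
\end{corollary}

This is the case relevant to flips. It applies to slc pairs directly, without the double covers and semi-dlt modifications of~\cite[\S5]{Lan26a}.

\subsection{Comparison with earlier proofs}

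There are two earlier approaches. The first is Koll\'ar's gluing theory, as applied in~\cite[\S7]{HX13} and~\cite[Theorem 9]{AK}. One shows that the gluing involution generates a finite equivalence relation on the log canonical model of $\Xbar$, constructs the quotient as an algebraic space, and then proves that its log canonical divisor is $\QQ$-Cartier \cite[9.55, 9.21, 5.38]{Kol13}. That method is not restricted to semi-dlt pairs either, and it is the proof of Theorem~\ref{thm:main}, rather than its generality, that we present as new.

The second approach is Landi's. He proves an equivariant statement for pairs with $\lfloor\Delta_X\rfloor=0$ by induction on the dimension, using good minimal models and the finiteness of automorphism groups of stable pairs. To reach the general case he compactifies the base, perturbs the boundary, runs a minimal model program with scaling, and applies the theorem of Fujino and Gongyo that semi-ampleness descends from the normalization~\cite[Theorem 1.4]{FG14}. The later paper~\cite{Lan26b} carries his approach over to complex analytic spaces. We do not treat the analytic case, and we neither use nor reprove the equivariant statement.

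Our proof needs none of the results just listed. Besides standard facts on discrepancies and the different, it quotes two theorems of birational geometry: the basic properties of log canonical centers (Theorem~\ref{thm:centers}) and inversion of adjunction (Theorem~\ref{thm:inversion}). Both are local statements about one normal pair. Since we produce pluricanonical sections before constructing any space, the $\QQ$-Cartier property of the log canonical divisor of the model is immediate.

Several ideas are borrowed. Ascending through the log canonical centers by means of their normality and semi-normality is the scheme of Koll\'ar's quotient theorem; see~\cite[\S4]{Kol12} and~\cite[\S9]{Kol13}. Proving integrality with elementary symmetric functions goes back to E.~Noether, and our auxiliary cover $W$ is a version of the one in~\cite[Lemma 21]{Kol12}. Building compatible sections from the smallest centers upwards is also the principle of Fujino's admissible sections~\cite{Fuj00}. The plan of showing that $R_{\Xbar}$ is integral over $R_X$ is the one Landi follows when $\lfloor\Delta_X\rfloor=0$. Our contribution is Proposition~\ref{prop:step}, which obtains integrality directly on the log canonical model, for any boundary.

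\subsection{Strategy of the proof}

Let $Y$ be the log canonical model of the normalization pair, and $Z^0$ the stable model over $T^0$, so that there is a normalization map $\pi\colon Y^0\rightarrow Z^0$. By~\eqref{hyp:centers}, the gluing involution extends over $T$, and every log canonical center in the conductor of $Y$ has its generic point in $Y^0$. These generic points form finitely many fibers $\pi^{-1}(q_1),\dots,\pi^{-1}(q_r)$, which we list starting from the most special. Requiring a section to be constant on the first $i$ fibers defines a chain
\[
R_{\Xbar}^{(m)}=A_0\supset A_1\supset\dots\supset A_r=R_X^{(m)}
\]
between Veronese subalgebras.

Let $t\in A_{i-1}$, and let $t_1,\dots,t_N$ be its values on the geometric fiber over $q_i$. The polynomial $\prod_j(\lambda-t_j)$ has coefficients defined at $q_i$, and along the earlier centers it specializes to $(\lambda-t)^N$. By semi-normality the two polynomials patch, and by ampleness the patched coefficients lift to $Y$. This gives an integral equation for $t$ over $A_i$. The Artin--Tate lemma then gives finite generation.

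\subsection{Structure of the paper}

The facts we need on nodes and log canonical centers are in \S\ref{sec:prelim}, and good stable models are recalled in \S\ref{sec:stable}. The lemmas in these two sections are known, and we include their short proofs. Theorem~\ref{thm:main} is proved in \S\ref{sec:proof}.

\subsection{Notation and conventions}

Apart from henselizations and geometric points, our schemes are reduced, separated, and essentially of finite type over $\CC$. Points need not be closed, $\kappa(q)$ is the residue field at $q$, and closed subsets carry the reduced structure. The theorems we quote are stated in the literature for varieties. They apply here because an lc pair in our sense is locally a localization of an lc pair of finite type.

\subsubsection{Algebras}
We write $R(X/T,K_X+\Delta_X)=\bigoplus_{k\geq0}f_*\cO_X(kK_X+\lfloor k\Delta_X\rfloor)$, where $f\colon X\rightarrow T$ is the structure map, and regard its sections as rational pluricanonical forms. The $m$-th Veronese subalgebra of a graded algebra $R$ is $R^{(m)}$.

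\subsubsection{Pairs and centers}
Boundaries have rational coefficients, and $a(E,Y,B)$ denotes the discrepancy, as in~\cite{KM98}. Let $(Y,B)$ be a log canonical (lc) pair, possibly disconnected. The center of a divisor $E$ over $Y$ is a \emph{log center} if $a(E,Y,B)<0$, and an \emph{lc center} if $a(E,Y,B)=-1$. The components of $Y$ also count as lc centers. The log centers of an slc pair are the images of those of its normalization pair.

\subsubsection{Log canonical models}
A \emph{log canonical model} of an lc pair $(Y_1,B_1)$ proper over $T$ is a birational contraction over $T$ to a normal pair $(Y,B)$, proper over $T$, such that $B$ is the pushforward of $B_1$, $K_Y+B$ is ample over $T$, and $a(E,Y_1,B_1)\leq a(E,Y,B)$ for all $E$. It is unique, and has the same log canonical algebra as $(Y_1,B_1)$; see~\cite[\S3.8]{KM98}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Log canonical centers}

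We use the following theorem of Ambro and Fujino.

\begin{theorem}[{\cite[Theorem 1.1]{Amb11}, \cite[Theorem 9.1]{Fuj11}}]\label{thm:centers}
An lc pair $(Y,B)$ has finitely many lc centers, and every union of them is semi-normal. Among the lc centers through a point $y\in Y$ there is a smallest one, and it is normal at $y$.
\end{theorem}

Semi-normality enters only through the next lemma.

\begin{lemma}\label{lem:seminormal}
Let $V'$ be a semi-normal scheme with normalization $\nu$, let $L$ be a line bundle on $V'$, and let $V\subset V'$ be a closed subset such that $V'\setminus V$ is normal. Then every section of $\nu^*L$ vanishing at all points of $\nu^{-1}(V)$ is the pullback of a section of $L$.
\end{lemma}

\begin{proof}
We may assume that $V'$ is affine with ring $\cO$ and that the section is a function $b$. It vanishes on the zero set of the conductor ideal, so $b^k\in\cO$ for all $k\gg0$. By semi-normality, an element $c$ of the normalization with $c^2,c^3\in\cO$ lies in $\cO$. Descending induction on $k$ gives $b^k\in\cO$ for all $k\geq1$.
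\end{proof}

\subsection{Adjunction}\label{subsec:adjunction}

Let $Y$ be normal and $B$ an effective $\QQ$-divisor with $K_Y+B$ $\QQ$-Cartier. Let $D$ be a sum of distinct components of $B$ of coefficient $1$, let $S$ be the normalization of $D$, and let $n\colon S\rightarrow Y$ be the induced finite map. The \emph{different} of $B-D$ is an effective $\QQ$-divisor $\Theta$ on $S$ for which the Poincar\'e residue gives an isomorphism
\begin{equation}\label{eq:residue}
n^*\cO_Y(m(K_Y+B))\simeq\cO_S(m(K_S+\Theta))
\end{equation}
whenever $m(K_Y+B)$ is Cartier; see~\cite[\S4.1]{Kol13}.

\begin{theorem}[{\cite{Kaw07}}]\label{thm:inversion}
The pair $(Y,B)$ is lc near $D$ if and only if $(S,\Theta)$ is lc.
\end{theorem}

The second part of the following lemma is a case of~\cite[Corollary 11]{KolS}. We deduce it from Theorem~\ref{thm:inversion}, so as not to rely on dlt models.

\begin{lemma}\label{lem:adjunction}
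Suppose that $(Y,B)$ is lc.
\begin{enumerate}
\item\label{adj:image} Let $F$ be a divisor over $S$. On a sufficiently high log resolution $g\colon Y'\rightarrow Y$, it is a divisor on the smooth strict transform $S'$ of $D$. The divisor $E$ obtained by blowing up $F\subset Y'$ satisfies $a(E,Y,B)=a(F,S,\Theta)$. In particular, $n$ maps lc centers to lc centers.
\item\label{adj:preimage} If $V$ is a union of lc centers of $(Y,B)$, then every irreducible component of $n^{-1}(V)$ is an lc center of $(S,\Theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The divisor $F$ appears on the normalized blowup of an ideal of $D$, so it suffices that $Y'$ dominate the blowup of the corresponding ideal of $Y$. Write $g^*(K_Y+B)=K_{Y'}+S'+B'$. Since $S'+B'$ has simple normal crossing support, both discrepancies equal $-\operatorname{mult}_FB'$.

(2) Let $\xi$ be a generic point of $n^{-1}(V)$, and set $y=n(\xi)$. Normalization and discrepancies commute with \'etale base change, and a finite scheme over a henselian local ring is a disjoint union of local schemes. After replacing $Y$ by a connected affine \'etale neighborhood of $y$, we may therefore assume that $\xi$ is the only point over $y$ on its component $S_1$ of $S$.

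Suppose that the closure of $\xi$ is not an lc center. Then none of the finitely many lc centers through $\xi$ lies in $n^{-1}(V)$. By prime avoidance, there is an effective Cartier divisor $H\supset V$ containing the image of none of them. For $0<\epsilon\ll1$ the pair $(S_1,\Theta+\epsilon n^*H)$ is lc at $\xi$, hence everywhere after shrinking $Y$ around $y$. By Theorem~\ref{thm:inversion}, applied to the divisor $n(S_1)$, the pair $(Y,B+\epsilon H)$ is lc at $y$. This is impossible, because $H$ contains an lc center through $y$.
\end{proof}

\subsection{Demi-normal pairs}\label{subsec:deminormal}

A scheme $Z$ is \emph{demi-normal} if it is $S_2$ and its singular points of codimension $1$ are ordinary double points. We call these points the \emph{nodes} of $Z$; their closure is the conductor $D_Z$. Let $\pi\colon Y\rightarrow Z$ be the normalization and $D=\pi^{-1}(D_Z)$. Given a boundary $\Delta_Z$ containing no node, with strict transform $\Delta_Y$, the \emph{normalization pair} is $(Y,B)$, where $B=D+\Delta_Y$. The pair $(Z,\Delta_Z)$ is \emph{slc} if $K_Z+\Delta_Z$ is $\QQ$-Cartier and $(Y,B)$ is lc. In this case $\pi^*(K_Z+\Delta_Z)=K_Y+B$.

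Let $(Z,\Delta_Z)$ be slc and define $n\colon(S,\Theta)\rightarrow Y$ as in \S\ref{subsec:adjunction}. Exchanging the two branches at each node defines the \emph{gluing involution} $\mu$ of $S$, which satisfies $\pi n\mu=\pi n$. Choose an even $m>0$ such that $m(K_Z+\Delta_Z)$ is Cartier, and set $M=\cO_Z(m(K_Z+\Delta_Z))$ and $L=\pi^*M$. The equality $\pi n\mu=\pi n$ gives an identification
\begin{equation}\label{eq:linearization}
\mu^*n^*L=n^*L.
\end{equation}
Under~\eqref{eq:residue}, this is the pullback of pluricanonical forms by $\mu$. Indeed, at a node with \'etale-local equation $uv=0$, a generator of $\omega_Z$ restricts to $\frac{du}{u}\wedge\eta$ and $-\frac{dv}{v}\wedge\eta$ on the two branches, where $\eta$ is a volume form in the remaining coordinates, and the sign disappears since $m$ is even. In particular, $\mu$ preserves $\Theta$. Compare~\cite[Propositions 5.8 and 5.12]{Kol13}.

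\begin{definition}
A section $t$ of $L^k$ is \emph{constant over} a point $q\in Z$ if its restriction to the reduced fiber $\pi^{-1}(q)$ is the pullback of an element of $M^k\otimes\kappa(q)$.
\end{definition}

\begin{lemma}\label{lem:nodes}
In the above situation, the following hold.
\begin{enumerate}
\item\label{nodes:descent} A section of $L^k$ is the pullback of a section of $M^k$ if and only if it is constant over every node.
\item\label{nodes:chain} Call two geometric points of $Y$ \emph{adjacent} if they are of the form $n(x)$ and $n\mu(x)$ for a geometric point $x$ of $S$. Then any two geometric points of $Y$ over the same geometric point of $Z$ are joined by a chain of adjacent ones.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) At a node $q$, the maximal ideal of $\cO_{Z,q}$ is the Jacobson radical of the normalization. So a section descends near $q$ exactly when it is constant over $q$. Since $Z$ is $S_2$, descent can be checked in codimension $1$.

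(2) Base change to the strict henselization of $Z$ at the given point. Then $Y$ and $S$ become disjoint unions of normal local schemes, one for each point of their geometric fibers, and the components of $Y$ correspond to the irreducible components of $Z$. A local $S_2$ scheme is connected in codimension $1$ by~\cite{Har62}, so it suffices to consider two components of $Z$ that meet at a node. The two preimages of this node are the generic points of two components of $S$ exchanged by $\mu$. Their closed points are the required $x$ and $\mu(x)$.
\end{proof}

\section{Good stable models}\label{sec:stable}

The following is~\cite[Definition 3.1]{Lan26a}, with the conditions regrouped.

\begin{definition}\label{def:stable}
Let $(X,\Delta_X)$ be an slc pair proper over $T$. A \emph{good stable model} over $T$ is a birational map $\phi\colon X\dashrightarrow Z$ of proper $T$-schemes such that:
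\begin{enumerate}
\item\label{stable:ample} $(Z,\Delta_Z:=\phi_*\Delta_X)$ is slc and $K_Z+\Delta_Z$ is ample over $T$;
\item\label{stable:codim} $\phi$ is defined at all codimension $1$ points of $X$, $\phi^{-1}$ is a local isomorphism at all codimension $1$ points of $Z$, and $\phi$ restricts to a birational map $D_X\dashrightarrow D_Z$;
\item\label{stable:normal} the induced map $\phibar$ of normalization pairs is a log canonical model over $T$, with $\phibar_*D_{\Xbar}=D_{\Zbar}$ and $\phibar_*\Delta_{\Xbar}=\Delta_{\Zbar}$.
\end{enumerate}
\end{definition}

Such a model is unique, by the next lemma; compare~\cite[Proposition 3.6]{Lan26a}.

\begin{lemma}\label{lem:unique}
A good stable model $\phi\colon X\dashrightarrow Z$ maps the nodes of $X$ bijectively to those of $Z$, and is a local isomorphism at each of them. Moreover, $Z=\Proj R_X$.
\end{lemma}

\begin{proof}
By condition~\eqref{stable:codim}, $\phi^{-1}$ is a local isomorphism at the nodes of $Z$, and $X$ and $Z$ have the same number of nodes. This proves the first claim. For $m$ sufficiently divisible, Lemma~\ref{lem:nodes}\eqref{nodes:descent} now shows that $R_X^{(m)}$ and $R_Z^{(m)}$ are the same subalgebra of $R_{\Xbar}^{(m)}=R_{\Zbar}^{(m)}$. Finally, $Z=\Proj R_Z$ by ampleness.
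\end{proof}

\section{Proof of the main result}\label{sec:proof}

We keep the hypotheses of Theorem~\ref{thm:main}. The statement is local on $T$, so we assume that $T$ is affine and identify $\cO_T$-algebras with their global sections. A superscript $0$ denotes restriction over $T^0$.

Let $\phi^0\colon X^0\dashrightarrow Z^0$ be the good stable model over $T^0$. Let $\phibar\colon\Xbar\dashrightarrow Y$ be the log canonical model over $T$, with boundary $B=D+\Delta_Y$, where $D=\phibar_*D_{\Xbar}$ and $\Delta_Y=\phibar_*\Delta_{\Xbar}$. By uniqueness of log canonical models, there is a normalization map
\[
\pi\colon Y^0\longrightarrow Z^0
\]
with conductor $D^0\subset Y^0$. The components of $D_X$ are log centers, so all nodes of $X$ lie in $X^0$, and $D^0$ is dense in $D$. Define $n\colon(S,\Theta)\rightarrow Y$ as in \S\ref{subsec:adjunction}, and let $\mu$ be the gluing involution of $S^0$ determined by $Z^0$.

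Fix an even $m>0$ such that $m(K_X+\Delta_X)$, $m(K_Y+B)$ and $m(K_{Z^0}+\Delta_{Z^0})$ are Cartier. Let $L$ and $M$ be the line bundles given by the last two, so that $L$ is ample and $L|_{Y^0}=\pi^*M$. Set
\[
R:=R_{\Xbar}^{(m)}=\bigoplus_{k\geq0}H^0(Y,L^k),\qquad A:=R_X^{(m)}\subset R.
\]
By Lemma~\ref{lem:nodes}\eqref{nodes:descent} for $X$ and Lemma~\ref{lem:unique} for $\phi^0$, a homogeneous $t\in R$ satisfies
\begin{equation}\label{eq:A}
t\in A\iff t\text{ is constant over every node of }Z^0.
\end{equation}
In that case $t|_{Y^0}$ descends to $Z^0$, so $t$ is constant over every point of $Z^0$.

\subsection{Extending the involution}

The second assertion of the following lemma is an instance of the separatedness of stable pairs~\cite[Theorem 11.40]{Kol23}, which is used at the same point in~\cite{Lan26a}. We give the direct argument.

\begin{lemma}\label{lem:involution}
Every log center of $(S,\Theta)$ meets $S^0$. Moreover, $\mu$ extends to an involution of $(S,\Theta)$, and the identification $\mu^*n^*L=n^*L$ of~\eqref{eq:linearization} extends from $S^0$ to $S$.
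\end{lemma}

\begin{proof}
Suppose that $a(F,S,\Theta)<0$. Take $E$ as in Lemma~\ref{lem:adjunction}\eqref{adj:image}, with $Y'$ dominating $\Xbar$ as well. Then $a(E,\Xbar,D_{\Xbar}+\Delta_{\Xbar})\leq a(E,Y,B)<0$. As $S'$ maps into $D_{\Xbar}$, the image of $F\subset S'$ in $X$ is a log center contained in $D_X$. By hypothesis, the generic point of $F$ lies over $T^0$. This proves the first assertion.

It follows that a rational $km$-canonical form on $S$ is a section of $\cO_S(km(K_S+\Theta))$ if and only if it is a section over $S^0$ and has no pole along any divisor over $S$ that maps into $T\setminus T^0$. Indeed, the condition is necessary because these divisors have discrepancy at least $0$, and sufficient because $\Theta\geq0$. This description is invariant under $\mu$, viewed as a birational self-map of $S$ over $T$. Hence pullback of forms by $\mu$ is an involution of the graded ring $\bigoplus_kH^0(S,n^*L^k)$. Since $n^*L$ is ample, the Proj of this ring is $S$, so $\mu$ extends to $S$.

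The extension preserves $\Theta$, since all components of $\Theta$ meet $S^0$. Pullback of forms then gives the required extension of~\eqref{eq:linearization}.
\end{proof}

\subsection{Ordering the log canonical centers}

Let $P\subset Y$ be the finite set of generic points of the lc centers of $(Y,B)$ contained in $D$. By the two parts of Lemma~\ref{lem:adjunction} and the finiteness of $n$, the set $n^{-1}(P)$ consists exactly of the generic points of the lc centers of $(S,\Theta)$. By Lemma~\ref{lem:involution}, it lies in $S^0$ and is $\mu$-invariant. Thus $P\subset Y^0$, and Lemma~\ref{lem:nodes}\eqref{nodes:chain} shows that $P$ is a union of fibers of $\pi$.

Write $\pi(P)=\{q_1,\dots,q_r\}$, numbered so that $j\leq i$ whenever $q_j$ is a specialization of $q_i$. For $0\leq i\leq r$, let $V_i$ be the closure in $Y$ of
\[
P_i:=\pi^{-1}\{q_1,\dots,q_i\},
\]
and let $A_i\subset R$ be the graded subalgebra spanned by the sections that are constant over $q_1,\dots,q_i$. The nodes of $Z^0$ are among the $q_i$, so by~\eqref{eq:A} and the sentence following it,
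\[
R=A_0\supset A_1\supset\dots\supset A_r=A.
\]

\begin{lemma}\label{lem:strata}
For $1\leq i\leq r$, the following hold.
\begin{enumerate}
\item\label{strata:normal} $V_i$ is semi-normal, and $V_i\setminus V_{i-1}$ is normal with set of generic points $\pi^{-1}(q_i)$.
\item\label{strata:invariant} $n^{-1}(V_i)$ is $\mu$-invariant, and $n^*t-\mu^*n^*t$ vanishes on it for every homogeneous $t\in A_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\pi$ preserves specializations, the numbering gives $P\cap V_j=P_j$ for all $j$.

(1) There are no nontrivial specializations within the finite fiber $\pi^{-1}(q_i)$, and this fiber is disjoint from $V_{i-1}$. So its points are the generic points of $V_i\setminus V_{i-1}$. Let $y\in V_i\setminus V_{i-1}$, and let $C$ be the smallest lc center through $y$. It lies in every component of $V_i$ through $y$, and its generic point is in $P_i\setminus P_{i-1}=\pi^{-1}(q_i)$. Hence $C$ is the only component of $V_i$ through $y$. Normality at $y$ and semi-normality now follow from Theorem~\ref{thm:centers}.

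(2) By Lemma~\ref{lem:adjunction}\eqref{adj:preimage}, the generic points of $n^{-1}(V_i)$ lie in $n^{-1}(P\cap V_i)=n^{-1}(P_i)$. So $n^{-1}(V_i)$ is the closure of $(\pi n)^{-1}\{q_1,\dots,q_i\}$. Both claims hold for this finite set because $\pi n\mu=\pi n$ on $S^0$, and they pass to the closure.
\end{proof}

\subsection{The integral equation}

We come to the main step.

\begin{proposition}\label{prop:step}
For $1\leq i\leq r$, the ring $A_{i-1}$ is integral over $A_i$.
\end{proposition}

\begin{proof}
Set $q=q_i$, $V=V_{i-1}$ and $V'=V_i$. Let $t\in A_{i-1}$ be homogeneous of degree $d$. Elements of degree $0$ are integral over $\cO(T)$, so assume $d>0$. Replacing $t$ by a power, we may assume by Serre vanishing that
\begin{equation}\label{eq:lift}
H^0(Y,L^{kd})\longrightarrow H^0(V',L^{kd}|_{V'})\quad\text{is surjective for all }k\geq1.
\end{equation}

\smallskip\noindent
\emph{Step 1: the values of $t$ over $q$ agree along $V$.}
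Choose a finite Galois extension $\KK/\kappa(q)$ over which all geometric points of $Y^0$ and $S^0$ above $q$ are defined. Let $y_1,\dots,y_N\in Y(\KK)$ be the points above $q$.

For a $\KK$-point $z$ of $Y$ or $S$ above $q$, let $W_z$ be the normalization in $\KK$ of the closure, in $Y$ or $S$, of the image of $z$. It is a normal model of $\KK$, proper over $T$. Since $n$ is finite and $\mu$ is an automorphism of $S$, for every such point $x$ of $S$ we have equalities of models
\[
W_{n(x)}=W_x=W_{\mu(x)}=W_{n\mu(x)}.
\]
By Lemma~\ref{lem:nodes}\eqref{nodes:chain}, all the $W_z$ are therefore one and the same model $W$. The points $y_j$ and $x$ extend to finite morphisms $y_j\colon W\rightarrow Y$ and $x\colon W\rightarrow S$.

Each $y_j^*L$ is an invertible subsheaf of the constant sheaf on $W$ with fiber $M|_q\otimes_{\kappa(q)}\KK$. Let $t_j:=y_j^*t$. Suppose that $y_j=nx$ and $y_l=n\mu x$ are adjacent. Pulling back Lemmas~\ref{lem:involution} and~\ref{lem:strata}\eqref{strata:invariant} along $x$, we get
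\[
y_j^*L=y_l^*L,\qquad y_j^{-1}(V)=y_l^{-1}(V),\qquad t_j=t_l\ \text{ at every point of }y_j^{-1}(V),
\]
where the first is an equality of subsheaves. (If $i=1$, then $V$ is empty and the last two statements are trivial.) By Lemma~\ref{lem:nodes}\eqref{nodes:chain}, the same holds for all $j$ and $l$. Thus $t_1,\dots,t_N$ are regular sections of a single line bundle on $W$, and they agree along the closed set $\Sigma:=y_j^{-1}(V)$, which does not depend on $j$.

\smallskip\noindent
\emph{Step 2: their symmetric functions lift to $A_i$.}
For $1\leq k\leq N$, let $e_k$ be the $k$-th elementary symmetric function of $t_1,\dots,t_N$. The Galois group permutes the $t_j$, so the generic value of $e_k$ lies in $M^{kd}\otimes\kappa(q)$. Hence
\[
b_k:=e_k-\binom Nk t^k
\]
is defined at each $p\in\pi^{-1}(q)$, and gives a rational section of the pullback of $L^{kd}$ to the normalization $C_p$ of $\overline{\{p\}}\subset Y$. Choose $y_j$ with image $\overline{\{p\}}$. It induces a finite surjection $W\rightarrow C_p$, along which $b_k$ pulls back to
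\[
e_k(t_1,\dots,t_N)-\binom Nk t_j^k.
\]
By Step 1, this section is regular and vanishes on $\Sigma$. Since $C_p$ is normal, $b_k$ is regular on $C_p$ and vanishes at all points over $V$.

The normalization of $V'$ is the disjoint union of the $C_p$ and of components lying over $V$. Extend $b_k$ by zero on the latter. By Lemmas~\ref{lem:seminormal} and~\ref{lem:strata}\eqref{strata:normal}, it descends to a section of $L^{kd}|_{V'}$ vanishing on $V$. We lift this section to $Y$ by~\eqref{eq:lift} and add $\binom Nk t^k$. The result is an element $c_k\in R$ with
\[
c_k=\binom Nk t^k\ \text{ on }V,\qquad c_k=e_k\ \text{ on }\pi^{-1}(q).
\]
The first equality shows that $c_k$ is constant over $q_1,\dots,q_{i-1}$, and the second that it is constant over $q$. So $c_k\in A_i$.

\smallskip\noindent
\emph{Step 3: the equation.}
Consider
\[
u:=t^N-c_1t^{N-1}+\dots+(-1)^Nc_N.
\]
On $V$ it equals $(t-t)^N=0$, and at the $\KK$-point $y_j$ its value is $\prod_l(t_j-t_l)=0$. So $u$ vanishes on $P_i$, and in particular $u\in A_i$. Therefore $t$ is a root of the monic polynomial
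\[
\lambda^N-c_1\lambda^{N-1}+\dots+(-1)^Nc_N-u\in A_i[\lambda].\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

It remains to deduce finite generation and to check the conditions of Definition~\ref{def:stable}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $L$ is ample, $R$ is a finitely generated $\cO(T)$-algebra and $R_{\Xbar}=R(Y/T,K_Y+B)$ is a finite $R$-module. By Proposition~\ref{prop:step}, $R$ is integral, hence finite, over $A$. By the Artin--Tate lemma, $A$ is finitely generated, and in particular Noetherian. Since $A\subset R_X\subset R_{\Xbar}$, it follows that $R_X$ is a finite $A$-module. This proves the first two assertions.

Let $Z:=\Proj R_X=\Proj A$. By Lemma~\ref{lem:unique}, its restriction over $T^0$ is $Z^0$. The finite extension $A\subset R$ extends $\pi$ to a finite surjection $\pi\colon Y\rightarrow Z$. For homogeneous $a\in A$ of positive degree, let $Z_a$ and $Y_a=\pi^{-1}(Z_a)$ be the corresponding affine open sets.

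By~\eqref{eq:A}, $A$ contains the ideal of $R$ of sections vanishing on $D$. For $a$ in this ideal we have $A[1/a]=R[1/a]$, and the sets $Y_a$ cover $Y\setminus D$. So $\pi$ identifies $Y\setminus D$ with $Z\setminus\pi(D)$, and is the normalization of $Z$. The open set
\[
U:=Z^0\cup(Z\setminus\pi(D))
\]
is therefore demi-normal, with the same nodes as $Z^0$. Both $Y\setminus\pi^{-1}(U)=D\setminus D^0$ and its image $Z\setminus U$ have codimension at least $2$.

To see that $Z$ is $S_2$, it is enough to show that every regular function $h$ on $U\cap Z_a$ extends to $Z_a$. Since $Y$ is normal, $h$ extends to $Y_a$, so $h=t/a^l$ with $t\in R$ homogeneous. The section $at=a^{l+1}h$ is constant over the nodes in $Z_a$, and it vanishes over all other nodes. By~\eqref{eq:A} it lies in $A$, so $h=at/a^{l+1}$ is regular on $Z_a$. Thus $Z$ is demi-normal with conductor $\pi(D)$. Setting $\Delta_Z:=\pi_*\Delta_Y$, the normalization pair of $(Z,\Delta_Z)$ is $(Y,B)$.

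An element $a\in A$ of degree $k>0$ generates $L^k$ on $Y_a$. As a pluricanonical form, it therefore generates $\cO_Z(km(K_Z+\Delta_Z))$ on $U\cap Z_a$, and hence on $Z_a$, since this sheaf and $\cO_Z$ are both $S_2$. So $K_Z+\Delta_Z$ is $\QQ$-Cartier. Its pullback is $K_Y+B$, so it is ample and $(Z,\Delta_Z)$ is slc.

Let $\phi\colon X\dashrightarrow Z$ be the birational map induced by $\phibar$. We have verified conditions \eqref{stable:ample} and \eqref{stable:normal} of Definition~\ref{def:stable}. The nodes of $X$ and $Z$ all lie over $T^0$, where $\phi=\phi^0$, so condition~\eqref{stable:codim} holds at the nodes. At the other points of codimension $1$ the normalization maps are isomorphisms, and~\eqref{stable:codim} holds because $\phibar$ is a birational contraction with $\phibar_*D_{\Xbar}=D$. Hence $\phi$ is the good stable model of $(X,\Delta_X)$ over $T$.
\end{proof}

\begin{thebibliography}{Lan26b}

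\bibitem[AK17]{AK}
F.~Ambro and J.~Koll\'ar, \emph{Minimal models of semi-log-canonical pairs}, arXiv:1709.03540.

\bibitem[Amb11]{Amb11}
F.~Ambro, \emph{Basic properties of log canonical centers}, Classification of algebraic varieties, EMS Ser. Congr. Rep., Eur. Math. Soc., 2011; arXiv:math/0611205.

\bibitem[FG14]{FG14}
O.~Fujino and Y.~Gongyo, \emph{Log pluricanonical representations and the abundance conjecture}, Compos. Math. \textbf{150} (2014), 593--620.

\bibitem[Fuj00]{Fuj00}
O.~Fujino, \emph{Abundance theorem for semi log canonical threefolds}, Duke Math. J. \textbf{102} (2000), 513--532.

\bibitem[Fuj11]{Fuj11}
O.~Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.

\bibitem[Har62]{Har62}
R.~Hartshorne, \emph{Complete intersections and connectedness}, Amer. J. Math. \textbf{84} (1962), 497--508.

\bibitem[HX13]{HX13}
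C.~D. Hacon and C.~Xu, \emph{Existence of log canonical closures}, Invent. Math. \textbf{192} (2013), 161--195.

\bibitem[Kaw07]{Kaw07}
M.~Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. \textbf{167} (2007), 129--133.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math., vol. 134, Cambridge Univ. Press, 1998.

\bibitem[Kol11a]{Kol11}
J.~Koll\'ar, \emph{Two examples of surfaces with normal crossing singularities}, Sci. China Math. \textbf{54} (2011), 1707--1712.

\bibitem[Kol11b]{KolS}
J.~Koll\'ar, \emph{Sources of log canonical centers}, arXiv:1107.2863.

\bibitem[Kol12]{Kol12}
J.~Koll\'ar, \emph{Quotients by finite equivalence relations}, with an appendix by C.~Raicu, Current developments in algebraic geometry, MSRI Publ., vol. 59, Cambridge Univ. Press, 2012; arXiv:0812.3608.

\bibitem[Kol13]{Kol13}
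J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math., vol. 200, Cambridge Univ. Press, 2013.

\bibitem[Kol23]{Kol23}
J.~Koll\'ar, \emph{Families of varieties of general type}, Cambridge Tracts in Math., vol. 231, Cambridge Univ. Press, 2023.

\bibitem[Lan26a]{Lan26a}
A.~Landi, \emph{Finite generation of relative log canonical algebras of semi-dlt pairs}, arXiv:2609.36018.

\bibitem[Lan26b]{Lan26b}
A.~Landi, \emph{Semi-log canonical minimal model program for projective morphisms between complex analytic spaces}, arXiv:2611.15899.

\end{thebibliography}

\end{document}
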